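\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\one}{\mathbf{1}}

\title[Steady states with long-memory heat baths]{Nonequilibrium steady states for anharmonic networks with long-memory heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A network of anharmonic oscillators coupled to heat baths at different temperatures obeys a system of generalized Langevin equations. Existence and uniqueness of a steady state are known when the baths have rational spectral densities, since the system is then a finite-dimensional diffusion. For other baths, relaxation in the nonequilibrium case has been an open problem. We solve it for a class of memory kernels defined by smoothness, decay and spectral bounds. The class contains power laws of every exponent and oscillating kernels, and no instantaneous friction is present. For arbitrary temperatures, and for interactions that grow at least as fast as the pinning, we show that there is exactly one stationary state and that every solution converges to it in total variation on path space. The steady heat currents obey the second law. Following an idea of Glatt-Holtz, Herzog, McKinley and Nguyen, we lift the dynamics to an infinite-dimensional Markov process and couple its trajectories by a Girsanov shift. In place of a Gibbs measure, we use a deterministic bound on the energy of the network in terms of the motion at its contacts with the baths.
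\end{abstract}

\maketitle

\section{Introduction}

A crystal held between two reservoirs at different temperatures is expected to settle into a steady state that carries heat from one to the other. In a mechanical description, each reservoir is a linear field or an infinite family of oscillators, initially in thermal equilibrium \cite{FKM}. Eliminating the reservoirs leaves a system of generalized Langevin equations (GLE). Each contact particle feels a Gaussian force, and a friction that depends on its whole past through a memory kernel. The kernel is fixed by the spectrum of the reservoir and need not be simple. In viscoelastic media, for example, it decays like a power of time \cite{Goychuk}.

Rigorous results on relaxation fall mainly into three groups. Harmonic crystals can be treated by linear methods \cite{SL}. For an anharmonic system at a single temperature the invariant state is the Gibbs state, and Jak\v{s}i\'c and Pillet proved return to equilibrium for a large class of reservoirs \cite{JP}. Anharmonic systems at several temperatures were first treated by Eckmann, Pillet and Rey-Bellet \cite{EPR1,EPR2}, for specially chosen reservoirs that make the dynamics Markovian in finitely many variables. Their results were extended to strongly anharmonic chains in \cite{EH,RBT} and to networks in \cite{CEHR}, always with Markovian baths.

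The remaining case is that of anharmonic forces, unequal temperatures and genuine memory. In the introduction to \cite{Hairer}, Hairer notes that relaxation for the non-Markovian Langevin equation is ``still open in the non-equilibrium case, where the invariant state can not be guessed a-priori.'' To our knowledge it has remained open. In this work we prove existence, uniqueness and relaxation in that case, with no smallness condition on the anharmonicity, the memory or the temperature differences.

\subsection{The model and the main question}

Let $\Lambda$ be a finite connected simple graph with arbitrarily oriented edges. Each vertex carries an oscillator $(q_v,p_v)\in\R^2$. We write $x=(q,p)$ and take the energy to be
\[
H(x)=\tfrac12|p|^2+V(q),\qquad V(q)=\sum_{v}\Phi_v(q_v)+\sum_{e=(u,v)}\Psi_e(q_u-q_v).
\]
Each vertex of a nonempty set $\Lambda_0\subset\Lambda$ is attached to its own bath, with temperature $T_v>0$ and memory kernel $K_v$. The equations of motion are
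\begin{equation}\label{eq:GLE}
\dot q_v=p_v,\qquad \dot p_v=-\partial_vV(q)+\one_{v\in\Lambda_0}\Big(F_v(t)-\int_{-\infty}^tK_v(t-s)p_v(s)\,ds\Big).
\end{equation}
The $F_v$ are independent centered stationary Gaussian processes with $\E[F_v(t)F_v(s)]=T_vK_v(t-s)$. The basic example is a chain with a bath at each end. We ask whether \eqref{eq:GLE} has a stationary solution, and whether every solution approaches it.

Our starting point is the work of Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} on one particle in one bath. They write a power-law kernel as an infinite sum of exponentials, which turns the GLE into an infinite-dimensional Markov process. Uniqueness of its Gibbs measure is then proved by \emph{asymptotic coupling}. One Markovian component of the noise is shifted so that two trajectories merge, and the leftover memory is shown to have finite Girsanov cost. Their argument needs an integrable kernel and an instantaneous friction with its accompanying white noise. See \cite{HMN} for a wider class of kernels, again with a single bath, and \cite{Hamaguchi} for related lifts of stochastic Volterra equations.

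Three things change in \eqref{eq:GLE}. There is no explicit invariant measure, so existence has to be proved. There is no white noise, and most oscillators feel no noise at all, so the nonlinear forces cannot be cancelled by a control. Finally, the kernel need not be a sum of exponentials. We therefore use the predicted future force of the baths as the lifted variable, and we split off from each bath a Markovian component that carries all the roughness of its noise. Shifting this component matches finitely many variables of two trajectories. The leftover memory is then absorbed by the slow part of the noise.

Section~\ref{sec:results} states the results and Section~\ref{sec:lift} constructs the lift. Existence is proved in Section~\ref{sec:exist} and uniqueness in Section~\ref{sec:unique}. Section~\ref{sec:discussion} lists what remains open.

\section{Notation and Summary of Results}\label{sec:results}

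We write $\hat h(\omega)=\int e^{-i\omega t}h(t)\,dt$ and $\|\mu-\nu\|_{\TV}=\sup_A|\mu(A)-\nu(A)|$. The notation $a\asymp b$ means $cb\le a\le Cb$, where $c,C$ are positive constants that may change from line to line. Vectors indexed by $\Lambda_0$ are multiplied componentwise and extended by zero to $\Lambda$. For functions on $[0,\infty)$ we put $(K*p)(t)=\int_0^tK(t-s)p(s)\,ds$.

\begin{assumption}\label{a:net}
The potentials $\Phi_v,\Psi_e$ are smooth, and the following hold.
\begin{enumerate}
\item[(i)] There are $2\le\ell\le k$ such that $\Phi_v''(y)\asymp|y|^{\ell-2}$ and $\Psi_e''(y)\asymp|y|^{k-2}$ for large $|y|$.
\item[(ii)] For every $e$ and $y$ there is $j\ge2$ with $\Psi_e^{(j)}(y)\ne0$.
\item[(iii)] All of $\Lambda$ can be reached from $\Lambda_0$ by repeating the following step: if a vertex of the current set has exactly one neighbor outside the set, add that neighbor.
\end{enumerate}
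\end{assumption}

These conditions are of the kind used for Markovian baths in \cite{RBT,CEHR}. They allow pinned Fermi--Pasta--Ulam chains and double-well potentials. Condition (iii) holds for a chain with a bath at an end, and for a box in $\mathbb Z^d$ with baths along a face. Adding constants, we assume $\Phi_v,\Psi_e\ge1$. Then
\begin{equation}\label{eq:V}
|q|^2\le CV(q),\qquad q\cdot\nabla V(q)\ge cV(q)-C.
\end{equation}

\begin{assumption}\label{a:K}
For $v\in\Lambda_0$, $K_v(t)=\frac1{2\pi}\int J_v(\omega)e^{i\omega t}\,d\omega$ with $J_v$ even, nonnegative and integrable. There are an integer $m\ge1$ and $\alpha,\gamma\in(0,1]$ with $\gamma<2\alpha$ such that:
\begin{enumerate}
\item[(a)] $K_v|_{[0,\infty)}$ is smooth, and $|K_v^{(j)}(t)|\le C_j(1+t)^{-\alpha-\min(j,2)}$ for all $j\ge0$ and $t\ge0$;
\item[(b)] $J_v(\omega)\ge c|\omega|^{\gamma-1}$ for $|\omega|\le1$, and $J_v(\omega)\asymp|\omega|^{-2m}$ for $|\omega|\ge1$;
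\item[(c)] either $m=1$ or $k=2$.
\end{enumerate}
\end{assumption}

\begin{remark}
For any $a>0$, the kernel $(1+|t|)^{-a}$ satisfies the assumption with $m=1$ and $\alpha=\gamma=\min(a,1)$. So do the kernels $\sum_{n\ge1}n^{-1-a\beta}\exp(-n^{-\beta}|t|)$, $\beta>0$, of \cite{GHMN}. The assumption is preserved by adding a positive definite Schwartz function, such as $e^{-t^2}\cos\omega_0t$. The densities $J=1/P(\omega^2)$, with $P$ a positive polynomial of degree $m$, satisfy \emph{(a)} and \emph{(b)} with $\alpha=\gamma=1$. The two alternatives in \emph{(c)} correspond to the settings of \cite{RBT} and \cite{EPR1}.
\end{remark}

Both assumptions are in force from now on. Fix $\theta\in(\gamma/2,\alpha)$, and let $\G$ be the space of $C^{m+1}$ functions $g:[0,\infty)\to\R^{\Lambda_0}$ with
\[
\|g\|_\G=\sup_{s\ge0}\Big((1+s)^\theta|g(s)|+(1+s)^{1+\theta}\sum_{j=1}^{m+1}|g^{(j)}(s)|\Big)<\infty.
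\]
The initial value problem for \eqref{eq:GLE} is
\begin{equation}\label{eq:IVP}
\dot q=p,\qquad \dot p=-\nabla V(q)+R,\qquad R=G-K*p,\qquad t\ge0,
\end{equation}
where $G=F+g$, and $g\in\G$ is the force left over from the motion before time $0$. Following \cite{Hairer}, we allow the data $(x(0),g)$ to be random, provided they are conditionally independent of $F$ given $F|_{(-\infty,0]}$. By a \emph{solution} we mean the solution of \eqref{eq:IVP} with such data. For example, $x(0)$ may be any point and $g=0$, which describes baths started in equilibrium.

A \emph{stationary state} is a stationary process $(x(t),F(t))_{t\in\R}$ with $\E|q(0)|<\infty$ that solves \eqref{eq:GLE}, and for which $x|_{(-\infty,0]}$ is conditionally independent of $F$ given $F|_{(-\infty,0]}$. The memory term is defined by integration by parts, as
\begin{equation}\label{eq:mem}
K(0)q(t)+\int_0^\infty K'(s)q(t-s)\,ds.
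\end{equation}

\begin{theorem}\label{t:exist}
For any temperatures $T_v>0$ there is a stationary state $(x_*,F)$, and it satisfies $\E\big[|q_*(0)|^2+H(x_*(0))^{2/k}\big]<\infty$.
\end{theorem}

The proof does not use a Lyapunov function. The energy balance bounds the time average of the dissipation, and the dissipation controls the oscillation of the contact particles. A deterministic lemma then shows that the network cannot have large energy while its contacts are nearly at rest.

\begin{theorem}\label{t:unique}
The stationary state is unique in law and ergodic. Every solution satisfies
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\big\|\Law\big(x(t+s)_{s\ge0}\big)-\Law\big(x_*(s)_{s\ge0}\big)\big\|_{\TV}=0.
\end{equation}
\end{theorem}

Let $Q_v(t)=\int_0^tp_vR_v\,ds$ be the heat received from bath $v$ up to time $t$.

\begin{corollary}\label{c:heat}
There are constants $j_v$ such that, for every solution, $Q_v(t)/t\to j_v$ in probability. They satisfy $\sum_vj_v=0$ and $\sum_vj_v/T_v\le0$. Moreover, for every bounded measurable $\varphi$,
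\[
\frac1t\int_0^t\varphi(x(s))\,ds\to\E\varphi(x_*(0))\quad\text{almost surely}.
\]
\end{corollary}

\section{Well-posedness and the Markovian lift}\label{sec:lift}

\begin{proposition}\label{p:wp}
Let the $K_v$ be any continuous positive definite kernels and let $G\in L^2_{\rm loc}$. Then \eqref{eq:IVP} has a unique global solution. On bounded time intervals it depends continuously on $(x(0),K,G)$, with $K$ in the uniform norm and $G$ in $L^2$. Writing $H(t)=H(x(t))$, we have
\begin{equation}\label{eq:energy}
H(t)+\tfrac12D(t)=H(0)+\int_0^tp\cdot G\,ds,\qquad D(t)=\sum_{v\in\Lambda_0}\int_0^t\!\!\int_0^tK_v(r-s)p_v(r)p_v(s)\,dr\,ds.
\end{equation}
\end{proposition}

\begin{proof}
The contraction principle gives a unique local solution, and \eqref{eq:energy} follows from $\dot H=p\cdot R$. Since $D\ge0$,
\begin{equation}\label{eq:crude}
H(t)^{1/2}\le H(0)^{1/2}+\int_0^t|G|\,ds.
\end{equation}
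This excludes explosion, and Gronwall's inequality gives continuity.
\end{proof}

We next split the noise. In the next lemma and its consequences we treat one bath at a time and omit the index $v$.

\begin{lemma}\label{l:split}
There are $\sigma,a>0$ such that $J^1(\omega)=TJ(\omega)-\sigma^2(a^2+\omega^2)^{-m}$ satisfies
\[
J^1(\omega)\ge c|\omega|^{\gamma-1}\quad(|\omega|\le1),\qquad J^1(\omega)\asymp|\omega|^{-2m-2}\quad(|\omega|\ge1).
\]
\end{lemma}

\begin{proof}
By (a), repeated integration by parts in $J(\omega)=2\int_0^\infty K(t)\cos\omega t\,dt$ gives an asymptotic expansion in powers of $\omega^{-2}$. By (b), there are then $\sigma>0$ and $C_0\ge1$ with $|TJ-\sigma^2\omega^{-2m}|\le C_0\sigma^2\omega^{-2m-2}$ for $|\omega|\ge1$. If $a^2,\omega^2\ge4C_0$, then
\[
(a^2+\omega^2)^{-m}\le\omega^{-2m}(1-2C_0\omega^{-2}).
\]
For $\omega^2\le4C_0$ we have $\sigma^2a^{-2m}\le TJ/2$ once $a$ is large. This proves the lower bounds. The upper bound follows from the expansion.
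\end{proof}

In particular $\log J^1/(1+\omega^2)$ is integrable. We use two standard facts about Hardy spaces \cite{DM}. First, there is a real function $\rho^1\in L^2(\R)$, supported in $[0,\infty)$, such that $\hat\rho^1$ is outer and $|\hat\rho^1|^2=J^1$. Second, if $h\in L^2$ is supported in $[0,\infty)$ and $\hat h/\hat\rho^1\in L^2$, then $h=\rho^1*u$ with $u\in L^2(0,\infty)$ and $\hat u=\hat h/\hat\rho^1$.

By Lemma~\ref{l:split}, $\rho^1$ belongs to the Sobolev space $H^m(\R)$. Put $\rho^0(t)=\sigma t^{m-1}e^{-at}/(m-1)!$ for $t\ge0$. With independent two-sided Brownian motions $W^0,W^1$, we realize the noise as
\[
F=F^0+F^1,\qquad F^i(t)=\int_{-\infty}^t\rho^i(t-r)\,dW^i(r).
\]
Thus $(\partial_t+a)^mF^0=\sigma\dot W^0$, while $F^1$ has $m$ derivatives of finite variance. We draw the initial data from their conditional law given $F|_{(-\infty,0]}$, using independent extra randomness. Several sets of data can be drawn in this way on one probability space. Let $\F_t$ be generated by the data and by the increments of $W^0,W^1$ up to time $t$.

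The lifted process is $X(t)=(x(t),f_t)$, where $f_t=\bar F_t+g_t$ is the function of $s\ge0$ defined by
\[
\bar F_t(s)=\sum_{i=0,1}\int_{-\infty}^t\rho^i(t+s-r)\,dW^i(r),\qquad g_t(s)=g(t+s)-\int_0^tK(t+s-r)p(r)\,dr.
\]
It is the force that the baths are predicted to exert at time $t+s$ if the contacts stop moving at time $t$. For a sum of exponentials $\sum c_ne^{-\lambda_nt}$, it plays the role of $-\sum\sqrt{c_n}e^{-\lambda_ns}z_n(t)$, where the $z_n$ are the auxiliary variables of \cite{GHMN}.

Let $P_{x,f}$ be the law of the path $x(\cdot)$ that solves \eqref{eq:IVP} from $x$ with
\begin{equation}\label{eq:G}
G=f+F^0_++F^1_+,\qquad F^i_+(t)=\int_0^t\rho^i(t-r)\,dW^i(r).
\end{equation}
Splitting the integrals at time $t$ shows that $X$ is Markov, and that the conditional law of $x(t+\cdot)$ given $\F_t$ is $P_{X(t)}$.

We measure the size of $f$ by $\|f\|_*^2=\sum_{j\le m}\int_0^\infty e^{-s}|f^{(j)}(s)|^2ds$. Then $\|g\|_*\le C\|g\|_\G$, and It\^o's isometry gives $\sup_t\E\|\bar F_t\|_*^2<\infty$. By Assumption~\ref{a:K}(a),
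\begin{equation}\label{eq:w}
\|K(r+\cdot)\|_\G\le C,\qquad \|K'(r+\cdot)\|_\G\le Cw(r),\qquad w(r)=(1+r)^{-1-(\alpha-\theta)}.
\end{equation}
Integrating by parts in the definition of $g_t$, we obtain
\begin{equation}\label{eq:gt}
\|g_t\|_\G\le\|g\|_\G+C\Big(|q(0)|+|q(t)|+\int_0^tw(t-r)|q(r)|\,dr\Big).
\end{equation}
Similarly, a stationary state restricted to $t\ge0$ is a solution. Its leftover force is
\[
g(t)=-K(t)q(0)-\int_0^\infty K'(t+s)q(-s)\,ds,
\]
which lies in $\G$ almost surely because $w$ is integrable.

The last lemma of this section says that leftover memory has finite Girsanov cost.

\begin{lemma}\label{l:CM}
For every $L$ there is $\delta>0$ with the following property. If $\|h\|_\G\le L$ and $h^{(j)}(0)=0$ for $j<m$, then $\|P_{x,f}-P_{x,f+h}\|_{\TV}\le1-\delta$ for all $x$ and $f$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $1=\chi+\sum_{n\ge0}\chi_n$ on $[0,\infty)$, with $\chi$ supported in $[0,2]$, $\chi_n$ supported in $[2^n,2^{n+2}]$, and $|\chi_n^{(j)}|\le C_j2^{-nj}$. Because the first $m$ Taylor coefficients of $h$ vanish, $\chi h=\rho^0*u^0$ with $u^0=\sigma^{-1}(\partial_t+a)^m(\chi h)$.

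The functions $h_n=\chi_nh$ satisfy $\|h_n\|_{L^2}\le CL2^{n(1/2-\theta)}$ and $\|h_n^{(j)}\|_{L^2}\le CL2^{-n(1/2+\theta)}$ for $1\le j\le m+1$. Since $1/J^1\le C(|\omega|^{1-\gamma}+|\omega|^{2m+2})$, H\"older's inequality gives
\[
\int\frac{|\hat h_n|^2}{J^1}\,d\omega\le C\|h_n\|_{L^2}^{1+\gamma}\|h_n'\|_{L^2}^{1-\gamma}+C\|h_n^{(m+1)}\|_{L^2}^2\le CL^22^{-n(2\theta-\gamma)}.
\]
Hence $h_n=\rho^1*u_n$, and $u^1=\sum u_n$ converges in $L^2(0,\infty)$ because $2\theta>\gamma$. We have written $h=\rho^0*u^0+\rho^1*u^1$ with $\|u^i\|_{L^2}\le CL$. Replacing $f$ by $f+h$ in \eqref{eq:G} therefore amounts to adding the drift $u^i$ to $W^i$. The Cameron--Martin theorem gives the claim.
\end{proof}

\section{Existence of a stationary state}\label{sec:exist}

The aim of this section is the following bound. For integers $N\ge1$, let
\[
I_N=\sum_{n=0}^{N-1}\sup_{[n,n+1]}H^{2/k}+\int_0^N\big(|q|^2+|R|^2\big)\,dt.
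\]

\begin{proposition}\label{p:apriori}
Consider a solution, and an event $\Omega_0\in\F_0$ on which $|x(0)|+\|g\|_\G$ is bounded. Then $\sup_NN^{-1}\E[\one_{\Omega_0}I_N]<\infty$.
\end{proposition}

It rests on a deterministic estimate, which we prove at the end of the section.

\begin{lemma}\label{l:obs}
Let $\ddot q=-\nabla V(q)+R$ on $[0,1]$, with $R$ continuous and $p=\dot q$. Put $\bar q_v=\int_0^1q_v\,dt$ and
\[
M=1+\|R\|_{L^2(0,1)}+\sum_{v\in\Lambda_0}\|q_v-\bar q_v\|_{L^2(0,1)}.
\]
Then $\sup_{[0,1]}H^{2/k}+\int_0^1|q|^2dt\le CM^2$, where $C$ depends only on the network.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
We work on $\Omega_0$ and write $\|\cdot\|$ for the norm of $L^2(0,N)$. For $v\in\Lambda_0$ let
\[
\eta_v(t)=\int_0^{t\wedge N}e^{-(t-s)}p_v(s)\,ds,\qquad t\ge0,
\]
so that $p_v=\dot\eta_v+\eta_v$ on $[0,N]$. If $\hat p_v$ denotes the Fourier transform of $p_v\one_{[0,N]}$, then
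\begin{equation}\label{eq:Planch}
\|\eta\|^2+\tfrac12|\eta(N)|^2=\sum_{v\in\Lambda_0}\int\frac{|\hat p_v|^2}{1+\omega^2}\frac{d\omega}{2\pi},\qquad D(N)=\sum_{v\in\Lambda_0}\int J_v|\hat p_v|^2\frac{d\omega}{2\pi}.
\end{equation}
We have $q_v(t)-q_v(t')=\eta_v(t)-\eta_v(t')+\int_{t'}^t\eta_v$. Thus the $L^2$ oscillation of $q_v$ over a unit interval is at most $C$ times the $L^2$ norm of $\eta_v$ there. Summing Lemma~\ref{l:obs} over unit intervals gives
\[
I_N\le C\big(N+\|\eta\|^2+\|R\|^2\big).
\]
To bound $R$, write
\[
(K*p)_v(t)=-\int_0^\infty K_v'(s)\big(q_v(t)-q_v((t-s)_+)\big)\,ds.
\]
As a function of $t$, the bracket has norm at most $(2+s)\|\eta\|$, and also at most $2\|q\|+\sqrt N|q(0)|$. Use the first bound for $s\le s_0$ and the second for $s>s_0$, with $s_0$ large. Since $K'$ is integrable, for every $\varepsilon>0$ we get
\[
\|R\|\le\|G\|+C_\varepsilon\|\eta\|+\varepsilon\big(\|q\|+\sqrt N|q(0)|\big).
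\]
For small $\varepsilon$ the term $\|q\|$ is absorbed by $I_N$, and we arrive at
\begin{equation}\label{eq:IN}
I_N\le C\big(N+\|\eta\|^2+\|G\|^2\big).
\end{equation}
Note that $\E[\one_{\Omega_0}\|G\|^2]\le CN$.

Suppose first that $m=1$. Then $J_v\ge c/(1+\omega^2)$, so $\|\eta\|^2+|\eta(N)|^2\le CD(N)$ by \eqref{eq:Planch}. Also $dG=b\,dt+\sigma\,dW^0$ with $b=-aF^0+\dot F^1+\dot g$. Integration by parts gives
\[
\int_0^Np\cdot G\,dt=\eta(N)\cdot G(N)+\int_0^N\eta\cdot(G-b)\,dt-\int_0^N\eta\cdot\sigma\,dW^0.
\]
By \eqref{eq:crude}, the stochastic integral is square integrable on $\Omega_0$, and its product with $\one_{\Omega_0}$ has mean zero. We insert this identity in \eqref{eq:energy} and apply Young's inequality. The result is $\E[\one_{\Omega_0}D(N)]\le CN$, and \eqref{eq:IN} finishes the proof.

Suppose now that $k=2$, so that $\|p\|^2\le2I_N$. Since $(1+\omega^2)^{-1}\le\varepsilon+C_\varepsilon J_v$, we have $\|\eta\|^2\le2\varepsilon I_N+C_\varepsilon D(N)$. Hence $I_N\le C(N+D(N)+\|G\|^2)$. By \eqref{eq:energy}, $D(N)\le C+CI_N^{1/2}\|G\|$. Together these give $I_N\le C(N+\|G\|^2)$.
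\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Take the solution with $x(0)=0$ and $g=0$, and extend $x$ by zero to negative times. Its memory term is then exactly \eqref{eq:mem}. Let $\nu_N$ be the law of $(x,F)(U+\cdot)$, where $U$ is independent and uniform on $[0,N]$.

By Proposition~\ref{p:apriori}, on each bounded interval both $\sup H$ and $\int|R|^2$ are tight under $\nu_N$. So $(\nu_N)$ is tight for locally uniform convergence. Any limit point $\nu$ is stationary, and the moment bound follows from Fatou's lemma. The part of the integral in \eqref{eq:mem} with $s>s_0$ has mean absolute value at most $C\int_{s_0}^\infty|K'|$, uniformly in $N$. The integrated form of \eqref{eq:GLE} therefore passes to the limit.

It remains to check conditional independence. Let $\varphi$ be a bounded continuous function of $(x,F)|_{(-\infty,0]}$, let $\psi$ be a bounded continuous function of $F$, and put $\tilde\psi=\E[\psi\mid F|_{(-\infty,0]}]$. Our solution is a causal function of $F$, so $\int\varphi(\psi-\tilde\psi)\,d\nu_N=0$. The law of $F$ does not depend on $N$, and $\tilde\psi$ can be approximated in $L^1$ of that law by bounded continuous functions. Hence the identity also holds for $\nu$.
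\end{proof}

The first half of the next proof adapts the high-energy scaling of \cite{RBT,CEHR}.

\begin{proof}[Proof of Lemma~\ref{l:obs}]
We first show that $E:=\sup_{[0,1]}H$ is at most $CM^k$. Otherwise there is a sequence of solutions with $M=o(E^{1/k})$, and in particular $E\to\infty$. Since $|\frac d{dt}H^{1/2}|\le|R|$ and $k\ge2$, eventually $H\ge E/2$ on $[0,1]$. We claim that
\begin{equation}\label{eq:kin}
\int_0^1|p|^2dt=o(E).
\end{equation}

Divide $[0,1]$ into windows of length $\tau=1/\lceil E^{1/2-1/k}\rceil$. If \eqref{eq:kin} fails along a subsequence, then $|p|^2$ has mean at least $cE$ on a positive fraction of the windows, because $|p|^2\le2E$. By Chebyshev's inequality, we can choose such a window $[t_0,t_0+\tau]$ on which $|R|^2+\sum_{v\in\Lambda_0}|q_v-\bar q_v|^2$ has mean $o(E^{2/k})$. For $s\in[0,1]$ and $t=t_0+\tau s$, set
\[
\xi(s)=\frac{q(t)-q(t_0)}{E^{1/k}},\qquad A_v(s)=\frac{\Phi_v'(q_v(t))}{E^{1-1/k}},\qquad A_e(s)=\frac{\Psi_e'(q_u(t)-q_v(t))}{E^{1-1/k}},
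\]
where $e=(u,v)$. The equation of motion becomes
\begin{equation}\label{eq:scaled}
\kappa\,\ddot\xi_v=-A_v+\sum_{e\ni v}\pm A_e+o(1)\quad\text{in }L^2(0,1),\qquad \kappa=\tau^{-2}E^{2/k-1}\in[1,4].
\end{equation}
The functions $\dot\xi$, $A_v$ and $A_e$ are bounded. By Assumption~\ref{a:net}(i), $|\Phi_v''|$ and $|\Psi_e''|$ are at most $CE^{1-2/k}$ on the relevant ranges, and $|\Psi_e'(y)-\Psi_e'(y')|\ge c|y-y'|^{k-1}-C$. Therefore $A_v$ and $A_e$ are uniformly Lipschitz, and
\begin{equation}\label{eq:A}
\begin{gathered}
|A_v(s)-A_v(0)|\le C|\xi_v(s)|,\\
c|\xi_u(s)-\xi_v(s)|^{k-1}-o(1)\le|A_e(s)-A_e(0)|\le C|\xi_u(s)-\xi_v(s)|.
\end{gathered}
\end{equation}
Along a subsequence, $\kappa$ converges, $A_v$ and $A_e$ converge uniformly, and $\xi$ converges in $C^1$. The limit has $\int|\dot\xi|^2>0$, and $\xi_v\equiv0$ for $v\in\Lambda_0$.

Suppose that the limit $\xi$ vanishes at $v$ and at all neighbors of $v$ except possibly $u$. By \eqref{eq:A}, every term on the right of \eqref{eq:scaled} is constant in time, except possibly the one for the edge between $u$ and $v$. The left side is zero, so that term is constant too. The lower bound in \eqref{eq:A} then gives $\xi_u\equiv0$. By Assumption~\ref{a:net}(iii), $\xi\equiv0$. This contradiction proves \eqref{eq:kin}.

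Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. By \eqref{eq:kin} and $|q|\le CE^{1/2}$,
\[
\int\chi\,q\cdot\nabla V\,dt=\int\big(\chi|p|^2+\chi'q\cdot p+\chi\,q\cdot R\big)\,dt=o(E).
\]
With \eqref{eq:V} and \eqref{eq:kin} this gives $\int\chi H\,dt=o(E)$, contradicting $H\ge E/2$. Hence $E\le CM^k$.

We turn to $\int|q|^2$. The energy bound and the connectedness of $\Lambda$ give $|q_u-q_v|\le CM$ for all $u,v$. Put
\[
y(t)=\frac1{|\Lambda|}\sum_v\Big(q_v(t)-\int_0^t(t-s)R_v(s)\,ds\Big),
\]
and let $\mu=\bar q_{v_0}$ for some $v_0\in\Lambda_0$. Then
\[
|y-q_v|\le CM,\qquad \|y-\mu\|_{L^2}\le CM,\qquad \ddot y=-\frac1{|\Lambda|}\sum_v\Phi_v'(q_v).
\]
It suffices to prove $|\mu|\le CM$, so we may assume that $|\mu|/M$ is large. Let $Y=y/\mu-1$. Wherever $|Y|\le1/2$, all the ratios $q_v/\mu$ lie in $[1/4,2]$, and so $-\ddot Y\asymp|\mu|^{\ell-2}$. Divide $[0,1]$ into equal windows of length comparable to $|\mu|^{1-\ell/2}$, and rescale each to length one. Now $-\ddot Y\asymp1$ wherever $|Y|\le1/2$.

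Let $I$ be a component of $\{|Y|<1/2\}$ in a window. If $I$ is the whole window, then $|\int\chi''Y|\ge c$, and so $\int Y^2\ge c$. Otherwise $|Y|=1/2$ at an endpoint of $I$. On the part of $I$ of relative length $\varepsilon$ next to that endpoint, $Y$ is within $C\varepsilon^2$ of an affine function with the same endpoint value. Such an affine function has mean square at least $1/16$ there. Fixing $\varepsilon$ small, we again find that $Y^2$ has mean at least $c$ on $I$. Outside these components $Y^2\ge1/4$. Thus $\|y-\mu\|_{L^2}\ge c|\mu|$, which gives $|\mu|\le CM$.
\end{proof}

\section{Uniqueness of the stationary state and relaxation}\label{sec:unique}

For two states $X,X'$ of the lifted process, define
\[
d(X,X')=\lim_{t\to\infty}\big\|P_X\big(x(t+\cdot)\in\cdot\,\big)-P_{X'}\big(x(t+\cdot)\in\cdot\,\big)\big\|_{\TV}.
\]
The limit is monotone. By the reverse martingale theorem, it equals the total variation distance between $P_X$ and $P_{X'}$ on the tail $\sigma$-field. Asymptotic coupling arguments \cite{HMS,GHMN} show that two trajectories merge with positive probability, which here means $d<1$. The next lemma upgrades this to $d=0$. It is a variant of the zero--two law \cite{Derriennic}, and it applies to any Markov process with an observed path.

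\begin{lemma}\label{l:01}
Let $X(\cdot)$ and $X'(\cdot)$ be two copies of the process, started at deterministic states and Markov with respect to a common filtration. If $\liminf_{n}d(X(n),X'(n))<1$ almost surely, then $d(X(0),X'(0))=0$.
\end{lemma}

\begin{proof}
Let $A$ be a tail event. Let $M_n$ and $M_n'$ be the conditional probabilities, at time $n$, that the respective paths lie in $A$. The Markov property gives $|M_n-M_n'|\le d(X(n),X'(n))$. By L\'evy's theorem, both martingales converge to indicator functions. By the hypothesis, these indicators agree almost surely. Hence $M_0=M_0'$.
\end{proof}

The coupling itself is contained in the following proposition.

\begin{proposition}\label{p:couple}
For every $L$ there is $\delta>0$ such that $d((x,f),(x',f'))\le1-\delta$ whenever $|x|$, $|x'|$, $\|f\|_*$, $\|f'\|_*$ and $\|f-f'\|_\G$ are at most $L$.
\end{proposition}

We deduce the main results from it first.

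\begin{proof}[Proof of Theorem~\ref{t:unique}]
Realize two solutions $x,x'$ with the same $W^0,W^1$, as in Section~\ref{sec:lift}. They share $\bar F_t$, so $f_t-f_t'=g_t-g_t'$. Put
\[
\Gamma_n=H(x(n))^{2/k}+H(x'(n))^{2/k}+\|\bar F_n\|_*+\int_0^nw(n-r)\big(|q(r)|+|q'(r)|\big)\,dr.
\]
Let $\Omega_0$ be an event on which both sets of data are bounded. By Proposition~\ref{p:apriori} and the integrability of $w$, the averages $N^{-1}\sum_{n<N}\E[\one_{\Omega_0}\Gamma_n]$ are bounded. Fatou's lemma gives $\liminf_n\Gamma_n<\infty$ almost surely on $\Omega_0$, and countably many such events cover the probability space.

By \eqref{eq:gt}, the hypothesis of Proposition~\ref{p:couple} therefore holds at infinitely many integer times, with one random $L$. We apply Lemma~\ref{l:01} conditionally on $\F_0$ and obtain $d(X(0),X'(0))=0$ almost surely. Dominated convergence then gives
\[
\big\|\Law(x(t+\cdot))-\Law(x'(t+\cdot))\big\|_{\TV}\to0.
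\]
Taking for $x'$ a stationary state proves \eqref{eq:conv}. Taking both to be stationary proves that the law of $x_*$ is unique. By \eqref{eq:GLE}, $F$ is a function of the path $x_*$, so the joint law is unique too.

Finally, let $A$ be an invariant event of $(x_*,F)$ with positive probability. The process $F$ is ergodic because it has a spectral density, so conditioning on $A$ does not change its law. Up to null sets, $A$ is determined by $(x_*,F)|_{(-\infty,0]}$, so conditioning also preserves the required conditional independence. The conditioned process is therefore a stationary state. By uniqueness, $A$ has probability one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:heat}]
Convergence of the time averages of $\varphi$ to $\E\varphi(x_*(0))$ is a shift-invariant event. It has probability one for $x_*$ by ergodicity, and hence for every solution by \eqref{eq:conv}.

In the stationary state $Q_v(1)$ is integrable. To see this, write $p_v\,dt=dq_v$ and integrate by parts against $F_v$ and against the integral in \eqref{eq:mem}. The first is a semimartingale whose drift has finite variance and whose diffusion coefficient is constant. The second has a derivative of finite variance, because $K''$ is integrable and $\E|q_*(0)|^2<\infty$.

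Let $j_v=\E Q_v(1)$. By the ergodic theorem, $t^{-1}\int_0^t(Q_v(r+1)-Q_v(r))\,dr\to j_v$. This integral differs from $Q_v(t)$ by a tight family of random variables, so $Q_v(t)/t\to j_v$ in probability. Since $R_v=\dot p_v+\partial_vV$, the heat is a functional of the path $x$, and \eqref{eq:conv} transfers the limit to every solution. As $\sum_vQ_v(t)=H(t)-H(0)$ is tight, $\sum_vj_v=0$.

For the second law we use Liouville's theorem, as in \cite{Jarzynski}. Take $g=0$, and let $x(0)$ be independent of $F$ with density proportional to $e^{-H}$. Suppose for the moment that each kernel is a finite sum $\sum_nc_n^2\cos\omega_nt$. Then \eqref{eq:IVP} results from adjoining to each contact $v$ the oscillators
\[
\dot z_n=\omega_n\zeta_n+c_np_v,\qquad\dot\zeta_n=-\omega_nz_n,\qquad R_v=-\sum_nc_nz_n,
\]
with independent $N(0,T_v)$ initial values. The full flow preserves volume, and the energy $\frac12\sum_n(z_n^2+\zeta_n^2)$ of bath $v$ changes by $-Q_v(t)$. Consequently
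\[
\E\exp\Big(H(0)-H(t)+\sum_vQ_v(t)/T_v\Big)=1.
\]
Now approximate $J_v\,d\omega$ weakly by symmetric measures with finitely many atoms. The kernels converge uniformly on $[-t,t]$, and the noises converge in law in $L^2(0,t)$. By Proposition~\ref{p:wp} and Fatou's lemma, the expectation is at most $1$ for our kernels. Markov's inequality and the tightness of $H(t)$ give $\sum_vj_v/T_v\le0$.
\end{proof}

We now turn to Proposition~\ref{p:couple}. On bounded time intervals we compare the dynamics with a finite-dimensional diffusion. Consider equations for $Z=(q,p,R^{(0)},\dots,R^{(m-1)})$, with $R^{(j)}\in\R^{\Lambda_0}$, of the form
\begin{equation}\label{eq:Z}
\begin{gathered}
\dot q=p,\qquad\dot p=-\nabla V(q)+R^{(0)},\qquad\dot R^{(j)}=R^{(j+1)}\quad(j<m-1),\\
dR^{(m-1)}=b\,dt+\sigma\,dW^0.
\end{gathered}
\end{equation}
The drift $b$ can be changed by Girsanov's theorem, so we are free to choose one that is in thermal equilibrium. The use of a Gibbs measure as a substitute for controllability follows \cite{HairerControl}.

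\begin{lemma}\label{l:ref}
There is a smooth function $\bar b$ such that \eqref{eq:Z} with $b=\bar b(Z)$ does not explode, and its transition probabilities satisfy $\|\Q_t(z,\cdot)-\Q_t(z',\cdot)\|_{\TV}\to0$ as $t\to\infty$, uniformly for $z,z'$ in compact sets.
\end{lemma}

\begin{proof}
Introduce $r_1,\dots,r_m\in\R^{\Lambda_0}$, put $r_0=p|_{\Lambda_0}$, and consider
\[
\begin{gathered}
\dot q=p,\qquad\dot p=-\nabla V+r_1,\qquad\dot r_j=r_{j+1}-r_{j-1}\quad(1\le j<m),\\
dr_m=\big(-r_{m-1}-\tfrac12\sigma^2r_m\big)\,dt+\sigma\,dW^0.
\end{gathered}
\]
For $j<m$, the $j$th time derivative of $r_1$ equals $r_{j+1}$ plus a smooth function of $q,p,r_1,\dots,r_j$. A triangular diffeomorphism therefore brings this system to the form \eqref{eq:Z}. The energy $\tilde H=H+\frac12\sum_{j\ge1}|r_j|^2$ has drift bounded above, so there is no explosion. The probability measure $\pi\propto e^{-\tilde H}$ is invariant.

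We check H\"ormander's condition as in \cite{CEHR}. Call a vector field available if it is locally a smooth combination of the noise fields and their iterated brackets with one another and with the drift. Successive brackets with the drift make $\partial_{r_{m,v}},\dots,\partial_{r_{1,v}},\partial_{p_v},\partial_{q_v}$ available for $v\in\Lambda_0$.

Suppose that the $q$ and $p$ directions are available at $v$ and at all its neighbors except $u$, and let $e$ be the edge between $u$ and $v$. The bracket of $\partial_{q_v}$ with the drift makes $\Psi_e''\partial_{p_u}$ available. Further brackets with $\partial_{q_v}$ give $\Psi_e^{(j)}\partial_{p_u}$ for all $j\ge2$. By Assumption~\ref{a:net}(ii), $\partial_{p_u}$ is available, and hence so is $\partial_{q_u}$. By (iii), all directions are available. The transition probabilities thus have jointly smooth densities \cite{IK}. By Scheff\'e's lemma, $z\mapsto\Q_t(z,\cdot)$ is continuous in total variation.

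It follows that $d_0(z,z')=\lim_t\|\Q_t(z,\cdot)-\Q_t(z',\cdot)\|_{\TV}$ is a continuous pseudometric. Run two independent copies with law $\pi$. By Poincar\'e recurrence, for $\pi\otimes\pi$-almost every initial pair with $d_0<1$ we have $\liminf_nd_0(Z(n),Z'(n))<1$ almost surely. Lemma~\ref{l:01} then gives $d_0=0$ for these pairs. So $d_0\in\{0,1\}$ almost everywhere, and by continuity everywhere. The state space is connected and $d_0$ vanishes on the diagonal, so $d_0\equiv0$. Dini's theorem gives uniformity on compact sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:couple}]
Constants in this proof may depend on $L$. We first put the dynamics in the form \eqref{eq:Z}. Under \eqref{eq:G},
\begin{equation}\label{eq:R}
R=f+F_+^0+F_+^1-K*p,\qquad (K*p)^{(j)}=\sum_{i<j}K^{(i)}(0)\,p^{(j-1-i)}+K^{(j)}*p.
\end{equation}
By the equation of motion, $p^{(i)}$ is a smooth function of $q,p,R,\dots,R^{(i-1)}$. By induction, $R$ is $C^{m-1}$. Since $(\partial_t+a)^mF^0_+=\sigma\dot W^0$, the vector $Z=(q,p,R,\dots,R^{(m-1)})$ solves \eqref{eq:Z} with
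\begin{equation}\label{eq:b}
b=\beta(Z)+\tilde K*p+(\partial_t+a)^m(f+F_+^1),
\end{equation}
where $\beta$ and $\tilde K$ are smooth.

The derivatives of $F^0_+$ and $F^1_+$ of order less than $m$ vanish at time $0$. Hence \eqref{eq:R} shows that $Z(0)$ and $(x,f(0),\dots,f^{(m-1)}(0))$ determine each other through a fixed triangular diffeomorphism. Restarting the equation at time $t$, the same relation holds between $Z(t)$ and $(x(t),f_t(0),\dots,f_t^{(m-1)}(0))$. In particular, the initial points $z,z'$ of our two systems lie in a compact set that depends only on $L$.

Next we match the finite-dimensional variables. By Lemma~\ref{l:ref}, choose $\tau$ such that $\|\Q_\tau(z,\cdot)-\Q_\tau(z',\cdot)\|_{\TV}\le1/4$ on that compact set. Let $\Q_z$ be the law on $[0,\tau]$ of the reference diffusion started at $z$. Choose $L_1$ so large that $\Q_z(\sup|Z|\ge L_1)\le1/16$ on the compact set, and that $\|F_+^1\|_{H^m(0,\tau)}\le L_1$ with probability at least $1/2$. Condition both systems on the same path $W^1|_{[0,\tau]}$, chosen in this last event.

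Until $|Z|$ reaches $L_1$, the drift \eqref{eq:b} differs from $\bar b(Z)$ by at most $C$ in $L^2(0,\tau)$. By Girsanov's theorem, on $\{\sup|Z|<L_1\}$ the conditional law of $Z$ has density
\[
\exp\Big(\int u\cdot dW^0-\frac12\int|u|^2dt\Big)
\]
with respect to $\Q_z$, where $u$ is adapted, stopped at that exit time, and $\int|u|^2dt\le C$. By Chebyshev's inequality, there are $\delta_1>0$ and a set $B\subset\{\sup|Z|<L_1\}$ with $\Q_z(B)\ge7/8$ on which this density is at least $\delta_1$. The second system has a corresponding set $B'$.

Couple $\Q_z$ and $\Q_{z'}$ so that $Z(\tau)=Z'(\tau)$ with probability at least $3/4$. Restrict this coupling to that event and to $B\times B'$, which leaves mass at least $1/2$, and multiply it by $\delta_1$. The marginals of the resulting measure are dominated by the two conditional laws, so it extends to a coupling of them. Under this coupling, with probability at least $\delta_1/2$,
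\begin{equation}\label{eq:match}
Z(\tau)=Z'(\tau),\qquad\sup_{[0,\tau]}|Z|<L_1,\qquad\sup_{[0,\tau]}|Z'|<L_1.
\end{equation}

It remains to absorb the leftover memory. As in the Gibbsian approach of \cite{EMS,BM}, we use that its effect on the future is a function of the past alone. On the event \eqref{eq:match}, let $h=f_\tau-f_\tau'$. The contributions of $W^1$ cancel, and
\[
h(s)=(f-f')(\tau+s)-\int_0^\tau K(\tau+s-r)\big(p(r)-p'(r)\big)\,dr+h^0(s).
\]
Here $h^0$ solves $(\partial_s+a)^mh^0=0$. Its derivatives of order less than $m$ at $s=0$ are the differences between the corresponding derivatives of $F^0_+$ at time $\tau$ in the two systems. They are bounded by \eqref{eq:R} and \eqref{eq:match}. Together with \eqref{eq:w}, this gives $\|h\|_\G\le C$.

Since $Z(\tau)=Z'(\tau)$, we also have $x(\tau)=x'(\tau)$ and $h^{(j)}(0)=0$ for $j<m$. Lemma~\ref{l:CM} now gives $\|P_{X(\tau)}-P_{X'(\tau)}\|_{\TV}\le1-\delta_2$, with $\delta_2>0$ depending only on $L$. We average over the coupling and then over $W^1$. The Markov property and the convexity of the total variation distance yield $d((x,f),(x',f'))\le1-\delta_1\delta_2/4$.
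\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that an anharmonic network with long-memory baths has a unique steady state at arbitrary temperatures, and that this state attracts every solution. Neither a Gibbs measure for the true dynamics nor a finite Markovian embedding is needed. The exact fluctuation--dissipation relation was used only for the second law.

Two conclusions known for Markovian baths are not obtained here. Our argument gives no rate of convergence, whereas \cite{RBT,CEHR} prove exponential rates. For power-law kernels we expect an algebraic rate. Also, we prove $\sum_vj_v/T_v\le0$, but not the strict inequality at unequal temperatures that is established for Markovian chains in \cite{EPR2}.

Our hypotheses also leave some regimes open. They exclude spectral densities that vanish somewhere, including at zero frequency. They exclude $m\ge2$ together with $k>2$, where the oscillators can outrun the bath at high energy. They also exclude pinning that grows faster than the interaction, which is already delicate for Markovian baths \cite{HM}. Proposition~\ref{p:couple} uses neither $\ell\le k$ nor Assumption~\ref{a:K}(c). In the last two regimes, the missing ingredient is therefore a substitute for the time-averaged bound of Proposition~\ref{p:apriori}.

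\end{document}
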